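\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Homoclinic solutions beyond the critical speed]{Homoclinic solutions for fourth order traveling wave equations beyond the critical speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The suspension bridge equation
$$u''''+\beta^2u''+e^u-1=0\quad\text{in }\R$$
has been expected to possess homoclinic solutions only for speeds $\beta<\sqrt2$. We show that this is false, and we determine all the exceptions of finite energy: for $\beta\ge\sqrt2$ there is a nonzero solution in $H^2(\R)$ if and only if $\beta^2=5/2$. At this speed there are infinitely many solutions, with oscillating tails of size $1/|x|$. We also prove that the Swift--Hohenberg equation has no heteroclinic solution in a neighborhood of the endpoint $\beta^2=\sqrt8$ of its saddle-focus range.
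\end{abstract}
\maketitle

\section{Introduction}
McKenna and Walter \cite{MW} introduced a nonlinearly supported beam as a model for traveling waves on suspension bridges. Its smooth version, due to Chen and McKenna \cite{CM}, is $U_{tt}+U_{xxxx}+e^U-1=0$. A wave $U=u(x-\beta t)$ of finite energy is a solution of
\begin{equation}\label{br}
u''''+\beta^2u''+e^u-1=0\ \text{ in }\R,\qquad u\in H^2(\R),\quad u\not\equiv0 .
\end{equation}
The basic question is for which speeds $\beta>0$ such a wave exists.

Earlier work concerns $\beta<\sqrt2$, where the origin is a saddle-focus and Chen and McKenna conjectured existence. Smets and van den Berg \cite{SvdB} found a solution for almost every $\beta\in(0,\sqrt2)$. Santra and Wei \cite{SW} used the Morse index to reach every $\beta<0.7427\cdots$. Computer-assisted proofs give $36$ solutions for $\beta=1.3$ \cite{BHMP}, and one solution for each $\beta^2\in[0.5,1.9]$ \cite{BBLM}.

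For $\beta\ge\sqrt2$ all four eigenvalues at the origin are imaginary, so the wave travels at the phase speed of some linear wave. It has therefore been expected that homoclinic solutions exist only for $\beta<\sqrt2$; see \cite[Section 1]{BBLM} and \cite{KS}. We solve \eqref{br} in the whole range $\beta\ge\sqrt2$, and find that this expectation fails at exactly one speed.

\begin{theorem}\label{th1}
Let $\beta\ge\sqrt2$. Then \eqref{br} has a solution if and only if $\beta^2=5/2$. For $\beta^2=5/2$ there are infinitely many solutions, no two of them translates, and at least one of them is even. Each of these satisfies, for some constants $\theta_\pm$,
\begin{equation}\label{tail}
u(x)=\frac{3\sqrt2}{|x|}\,(2\sin\theta-\sin2\theta)+O\Big(\frac{\log|x|}{x^2}\Big),\qquad \theta=\theta_\pm-\frac{|x|}{\sqrt2},
\end{equation}
as $x\to\pm\infty$.
\end{theorem}

The second equation studied in \cite{SvdB,SW} is the Swift--Hohenberg equation
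\begin{equation}\label{sh}
\phi''''+\beta^2\phi''+\phi^3-\phi=0\ \text{ in }\R .
\end{equation}
The states $\pm1$ are saddle-foci for $\beta^2<\sqrt8$. The existence of heteroclinic solutions (kinks) joining them in this range is recorded as open in \cite{SW}; see \cite{PT} for background, and \cite{Bo} for kinks obtained by minimization when $\beta$ is small. Kinks do not exist in the whole range.

\begin{theorem}\label{th2}
{\rm(i)} There is $\delta_0>0$ such that \eqref{sh} has no solution with $\phi(\pm\infty)=\pm1$ if $|\beta^2-\sqrt8|<\delta_0$.

{\rm(ii)} If $\beta^2\ge\sqrt8$ and $\beta^2\ne5/\sqrt2$, then \eqref{sh} has no nonconstant solution with $\phi-1$ or $\phi+1$ in $H^2(0,\infty)$.
\end{theorem}

We do not treat \eqref{br} for $\beta<\sqrt2$, nor \eqref{sh} for $\beta^2=5/\sqrt2$. The main point of the paper is the existence statement in Theorem \ref{th1}, which presents the following difficulties.

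\medskip\noindent
(a) Zero lies inside the essential spectrum of the linearized operator, so the mountain pass geometry of \cite{SvdB,SW} is lost.

\medskip\noindent
(b) At $\beta^2=5/2$ the linear frequencies $1/\sqrt2$ and $\sqrt2$ are in $1:2$ resonance. Such a resonance is known to make an equilibrium unstable \cite{Ma}. But this is local information. The orbits that leave the origin must be shown to come back, and there is no small parameter.

\medskip\noindent
(c) The equation is fixed, so genericity cannot be assumed. The unstable manifold of the origin might, for instance, coincide with the stable manifold of a periodic orbit.

\medskip
Our approach is to write $u'=\xi\eta$, where $\xi$ and $\eta$ solve second order linear equations. The zeros of $\eta$ define an analytic area preserving map of the plane. If the unstable curve of this map does not meet the axis of symmetry, a crosscut argument produces a periodic solution with zero action and short period. We exclude such solutions by inequalities of Szeg\H o type for the probability density $e^u$. No computer assistance is used.

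Several ideas are borrowed. Area preserving maps built from all the extrema of $u$ appear in \cite{BV}. Invariant curves at degenerate fixed points go back to \cite{McG}. Fixed points are obtained from crosscuts in \cite{CL,Mat,OC}; what we add is the value of the action. Lemma \ref{sz} comes from the proof of Szeg\H o's theorem \cite{Si}. The invariant curves behind Theorem \ref{th2}(i) are those of the stability theory at a double frequency \cite{So,LM}.

\medskip\noindent{\bf Notations:} $\av{\cdot}$ is the mean over a period, $r_+=\max\{r,0\}$, and $C$ denotes positive constants.

\section{Preliminaries}
Both equations have the form
\begin{equation}\label{eq}
u''''+qu''+F'(u)=0,\qquad F=\tfrac12\sigma^2,
\end{equation}
where $\sigma$ is real analytic, $\sigma(0)=0$, and $h(u):=\sigma'(u)=1+h_1u+h_2u^2+\cdots$. For the bridge,
$$q=\beta^2,\quad \sigma(u)=\operatorname{sgn}(u)\sqrt{2(e^u-1-u)},\quad h>0,\quad h_1=\tfrac13,\quad h_2=\tfrac1{12}.$$
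For \eqref{sh} we put $u(x)=\phi(2^{-1/4}x)-1$, and then
$$q=\beta^2/\sqrt2,\quad \sigma(u)=u+\tfrac12u^2,\quad h_1=1,\quad h_2=0 .$$
The energy $H=u'u'''-\frac12(u'')^2+\frac q2(u')^2+F(u)$ is constant along solutions. The function $p=u'''+qu'$ satisfies $p'=-F'(u)$.

Solutions of the bridge equation are global (see also \cite{BFGK}). Indeed, $p'\le1$, so $p$ is bounded above near a finite right endpoint of the interval of existence. We have $(u')''+qu'=p$, and the kernel $\sin(\sqrt q\,x)$ is nonnegative for small $x\ge0$. Hence $u'$ and $u$ are bounded above. Then $e^u$ is bounded and the solution continues. Left endpoints are handled by reflection.

\subsection{The return map}
\begin{lemma}\label{fac}
A function $u$ is a solution of \eqref{eq} with $H=0$ if and only if there are $\xi,\eta$ with
\begin{equation}\label{sys}
u'=\xi\eta,\quad \xi''=\Big(\frac{h(u)}2-\frac q4\Big)\xi,\quad \eta''=-\Big(\frac{h(u)}2+\frac q4\Big)\eta,
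\end{equation}
and $\xi'\eta-\xi\eta'=\sigma(u)$.
\end{lemma}
\begin{proof}
Along \eqref{sys}, the quantity $\xi'\eta-\xi\eta'-\sigma(u)$ is constant. When it vanishes, differentiation gives
$$u''=\xi'\eta+\xi\eta',\qquad p=2\xi'\eta'+\tfrac q2\xi\eta,\qquad p'=-h(u)\sigma(u),\qquad H=0 .$$
Conversely, the matrix
$$\begin{pmatrix}u'&\frac12(u''-\sigma(u))\\[2pt] \frac12(u''+\sigma(u))&\frac12u'''+\frac q4u'\end{pmatrix}$$
has determinant $H/2$. If $H=0$, we can write it at one point as $(\xi,\xi')^T(\eta,\eta')$. Solving \eqref{sys} with these data recovers $u$, by uniqueness.
\end{proof}

For $z=(a,b)\in\R^2$, let $u_z$ be the solution given by
$$u(0)=a,\quad \xi(0)=-\sigma(a),\quad \xi'(0)=b/2,\quad\eta(0)=0,\quad\eta'(0)=1 .$$
Thus $(u,u',u'',u''')(0)=(a,0,-\sigma(a),b)$. Let $\tau=\tau(z)$ be the first positive zero of $\eta$, and define
$$P(z)=(u_z(\tau),p(\tau)).$$
Replacing $(\xi,\eta)$ by $(\eta'(\tau)\xi,\eta/\eta'(\tau))$ shows that $u_z(\tau+\cdot)=u_{P(z)}$. With $R(a,b)=(a,-b)$ we have $u_{Rz}(x)=u_z(-x)$, and so $RPR=P^{-1}$.

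For the bridge $h>0$, and Sturm's comparison theorem gives
\begin{equation}\label{ell}
0<\tau(z)<\ell:=2\pi/\sqrt q\qquad\text{for all }z .
\end{equation}
The zeros of $\eta$ are simple. Hence $P$ is an analytic diffeomorphism of $\R^2$, with $P(0)=0$. For \eqref{sh} we use $P$ only near $0$. In both cases $P$ depends analytically on $q$.

Define the action
$$A(z)=\int_0^{\tau(z)}L\,dx,\qquad L=\tfrac12(u_z'')^2-\tfrac q2(u_z')^2+F(u_z).$$
Its variation is $[u''\delta u'-p\,\delta u]_0^\tau+L(\tau)\delta\tau$. At $x=0$ we have $\delta u'=0$. At $x=\tau$ we have $u'=0$, $\delta u'=-u''\delta\tau$ and $L=(u'')^2$. Therefore
\begin{equation}\label{exact}
dA=b\,da-P^*(b\,da).
\end{equation}
In particular, $P$ preserves area and orientation.

For $q\ge2$ put $\nu=\frac12\sqrt{q-2}$, $\kappa=\frac12\sqrt{q+2}$ and $V=\frac12(h(u)-1)$. Then
\begin{equation}\label{osc}
\xi''+\nu^2\xi=V\xi,\qquad \eta''+\kappa^2\eta=-V\eta .
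\end{equation}
At $z=0$ we have $\tau=\pi/\kappa$ and $\eta'(\tau)=-1$. So for $q>2$, in the coordinate $\zeta=\xi(0)-i\xi'(0)/\nu$,
\begin{equation}\label{lin}
P(\zeta)=-e^{i\pi\nu/\kappa}\zeta+O(|\zeta|^2).
\end{equation}

\begin{lemma}\label{orb}
Let $u$ be a nonconstant solution of \eqref{eq} with $u(+\infty)=0$. Then $H=0$, and the large zeros $x_n$ of $\eta$ give an orbit $z_n=(u(x_n),p(x_n))\neq0$ of $P$ with $z_n\to0$. If $u\in L^2(0,\infty)$, then $\sum|z_n|^2<\infty$.
\end{lemma}
\begin{proof}
On $(0,\infty)$, $u$ solves a linear equation with the bounded coefficient $F'(u)/u$. Hence $\|u\|_{C^3(I)}\le C\|u\|_{L^2(I)}$ on unit intervals $I$, and so $H=0$. Since $h(u)\to1$, we have $x_{n+1}-x_n\to\pi/\kappa$. The assertions follow.
\end{proof}

\subsection{The resonance}
In this subsection we consider the bridge with $q=5/2$. Then $\nu=1/\sqrt8$ and $\kappa=3\nu$. We put $G=P^3$ and use the coordinate
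$$Z=X+iY=\tfrac{2\pi}9\,i\zeta=\tfrac{2\pi}9\big(\sqrt2\,b-i\sigma(a)\big).$$
Let $T(z)$ be the third positive zero of $\eta$.

\begin{lemma}\label{nf}
As $Z\to0$,
$$P(Z)=e^{4\pi i/3}Z+O(|Z|^2),\qquad G(Z)=Z+\bar Z^2+O(|Z|^3),$$
$T=2\sqrt2\,\pi+O(|Z|^2)$, and on $[0,T]$
\begin{equation}\label{prof}
u_z(x)=-\re\big(\tfrac23\bar\zeta e^{2i\nu x}+\tfrac13\zeta e^{4i\nu x}\big)+O(|Z|^2).
\end{equation}
\end{lemma}
\begin{proof}
The first formula is \eqref{lin}. To leading order, $\xi=\re(\zeta e^{i\nu x})$ and $\eta=\sin(3\nu x)/(3\nu)$. Inserting these in $\sigma(u)=\xi'\eta-\xi\eta'$ gives \eqref{prof}. Also $V=u/6+O(|Z|^2)$.

The leading part of $V$ has frequencies $\pm2\nu,\pm4\nu$, while that of $\eta e^{\pm3i\nu x}$ has frequencies $0,\pm6\nu$. By variation of constants, $(\eta,\eta')$ at $x=\pi/\nu$ has no correction of first order. Thus $T=\pi/\nu+O(|Z|^2)$ and $\eta'(T)=-1+O(|Z|^2)$.

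The function $(\xi-i\xi'/\nu)e^{-i\nu x}$ has derivative $-(i/\nu)V\xi e^{-i\nu x}$. Up to $O(|Z|^3)$, its increment over $[0,\pi/\nu]$ is
$$-\frac i\nu\cdot\frac\pi\nu\cdot\frac16\Big(-\frac{\bar\zeta}3\Big)\frac{\bar\zeta}2=\frac{2\pi}9\,i\bar\zeta^2 .$$
The factors $e^{i\nu T}$ and $\eta'(T)$ cancel up to $O(|Z|^2)$. Hence $G(\zeta)=\zeta+\frac{2\pi}9i\bar\zeta^2+O(|\zeta|^3)$, which is the stated formula.
\end{proof}

Write $b(z)$ for the second coordinate of $z$, and set
$$\Sigma=\{z: b(z)>0,\ b(Pz)<0,\ b(P^2z)<0\},\qquad W_\delta=\{0<X\le\delta,\ |Y|\le\tfrac35X\}.$$
Near $0$, the set $\Sigma$ is given by $|Y|<X/\sqrt3+O(|Z|^2)$. So it contains the small points with $0<X$, $|Y|\le X/2$, and its small points lie in $W_\delta$.

\begin{lemma}\label{loc}
For small $\delta>0$ the following hold.

{\rm(i)} There is a Lipschitz graph $\Gamma_0=\{Y=\psi(X),\ 0<X\le\delta\}\subset\Sigma$, with $|\psi(X)|\le X/10$, such that $G(\Gamma_0)$ is a graph over a longer interval and extends $\Gamma_0$.

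{\rm(ii)} If $Z_0\in W_\delta$ and $Z_n=G^{-n}Z_0\in\Sigma$ for all $n\ge1$, then $Z_n\in W_\delta$, $X_n$ decreases, and $Z_n=1/n+O(n^{-2}\log n)$.
\end{lemma}
\begin{proof}
(i) Let $|Y|\le X/10$ and $|k|\le1/10$. The differential $DG$ sends the vector $(1,k)$ to a vector with first component larger than $1$ and slope
$$k(1-4X)-2Y(1-k^2)+O(X^2).$$
This has modulus at most $1/10$ for small $X$. Consider the functions on $[0,\delta]$ that vanish at $0$ and have Lipschitz constant at most $1/10$. Mapping the graph by $G$ and restricting to $[0,\delta]$ is a continuous self-map of this compact convex set. Schauder's theorem gives $\psi$.

(ii) We have $G^{-1}Z=Z-\bar Z^2+O(|Z|^3)$. If $Z_n\in W_\delta$, then
$$X_n-2X_n^2\le X_{n+1}\le X_n-\tfrac12X_n^2,$$
and $Z_{n+1}\in W_\delta$ because it is a small point of $\Sigma$. Thus $X_n\to0$ and $\sum X_n=\infty$. The ratios $k_n=Y_n/X_n$ satisfy
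$$k_{n+1}=k_n\big(1+(3-k_n^2)X_n\big)+O(X_n^2).$$
If $|k_n|\ge MX_n$ with $M$ a large constant, then $|k_{n+1}|\ge(1+X_n)|k_n|\ge MX_{n+1}$. This would make $k_n$ unbounded. Hence $Y_n=O(X_n^2)$ and $1/X_{n+1}=1/X_n+1+O(X_n)$, which gives the estimate.
\end{proof}

We define the unstable curve $\Gamma=\bigcup_{n\ge0}G^n(\Gamma_0)$. We parametrize $\Gamma\cup\{0\}$ by a continuous injection $\gamma:[0,\infty)\to\R^2$ with
$$\gamma(0)=0,\qquad G(\gamma(t))=\gamma(2t).$$
Its compact subarcs are rectifiable.

\section{Key Inequalities}
The aim of this section is Proposition \ref{act}, which excludes short periodic solutions of zero action. Let $v\not\equiv0$ be a smooth real $2\pi$-periodic function with $\av{e^v}=1$. Let $v_j$ and $c_j$ be the Fourier coefficients of $v$ and $e^v$, and put
$$K=-\av v,\qquad w=e^{-K},\qquad y=|v_1|^2 .$$
By Jensen's inequality, $K>0$. After a translation we may assume $v_1\ge0$.

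\begin{lemma}\label{sz}
For every $\lambda\in\R$,
\begin{align}
1-|c_1|^2&\ge w,\label{s1}\\
1-v_1\re c_1+y/4&\ge w\,(1+y/4+|v_2|^2),\label{s2}\\
1-|c_2|^2+\lambda^2&\ge w\,\big(1+y+|y/2+v_2-c_2+\lambda|^2\big).\label{s3}
\end{align}
\end{lemma}
\begin{proof}
The function
$$D(z)=\exp\sum_{j\ge1}v_jz^j=1+v_1z+(v_2+y/2)z^2+\cdots$$
satisfies $e^v=w|D|^2$ on the unit circle. So $\av{e^v|Q|^2}=w\av{|DQ|^2}$ for every polynomial $Q$. By Parseval's identity, $\av{|DQ|^2}$ is at least the sum of the squared moduli of the first three Taylor coefficients of $DQ$. Take in turn $Q=1-c_1z$, $Q=1-v_1z/2$ and $Q=1+(\lambda-c_2)z^2$.
\end{proof}

\begin{lemma}\label{key}
Suppose $c_1=\mu_1v_1$ and $c_2=\mu_2v_2$, with $\mu_1,\mu_2$ real. Then
$$K>\mu_1|v_1|^2+\mu_2|v_2|^2$$
in each of the following cases:

{\rm(A)} $\frac35<\mu_1\le1\le\mu_2\le\frac{25}{16}$ and $4\mu_1+\mu_2\le5$;

{\rm(B)} $\mu_2\le1\le\mu_1$, $v_1\ne0$ and $|v_2|^2\le\frac12|v_1|^2$.
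\end{lemma}
\begin{proof}
(B) Put $r_1=y/4+|v_2|^2$ and $r_2=(\mu_1-\frac14)y$, so that $0<r_1\le r_2$. By \eqref{s2}, $r_2<1$ and
$$K\ge\log(1+r_1)-\log(1-r_2)>r_1+r_2+\tfrac12(r_2^2-r_1^2)\ge\mu_1y+\mu_2|v_2|^2 .$$

(A) Put $t=1-w\in(0,1)$, $\eps=1-\mu_1$ and $d=1-1/\mu_2$. Then
$$0\le\eps<\tfrac25,\qquad 0\le d\le\min\{4\eps,\tfrac9{25}\},\qquad v_2-c_2=-dc_2 .$$
Assume that the conclusion fails, that is, $K\le\mu_1y+(1-d)|c_2|^2$. In \eqref{s3} we use $w|\omega|^2\ge2\lambda\re\omega-\lambda^2/w$ with $\omega=y/2-dc_2+\lambda$, and then $2\lambda\re c_2\le|c_2|^2+\lambda^2$. This gives
$$(1-d)|c_2|^2\le t-(w+\lambda)y+\lambda^2(t/w+d).$$
By \eqref{s1}, $0\le y\le t/\mu_1^2$. Since $K=-\log(1-t)$, we obtain for every $\lambda$
\begin{equation}\label{main}
\Lambda(t):=-\log(1-t)-t\ \le\ \frac{t\,(t-\eps-\lambda)_+}{\mu_1^2}+\lambda^2\Big(\frac tw+d\Big).
\end{equation}
We show that this is impossible.

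\smallskip
{\em Case 1: $t\le\frac12$.} If $t\le\eps$, then $\lambda=0$ gives $\Lambda(t)\le0$, which is false. Otherwise take $\lambda=w(t-\eps)$. We have $t-\eps\le t(1-\eps)^2$. Applying the arithmetic--geometric mean inequality to $2w(t-\eps)$, $2w(t-\eps)$, $t+4\eps w$, we get
$$\Lambda(t)\le t^3+w(t-\eps)^2(t+4\eps w)\le t^3\Big(1+\frac{(1+4w)^3}{108\,w}\Big).$$
The last bracket is convex in $w$. It equals $\frac32$ at $w=\frac12$ and is less than $\frac{13}6$ at $w=1$. So it is at most $\frac{13}6-\frac43t$. As $\Lambda(t)\ge\frac{t^2}2+\frac{t^3}3+\frac{t^4}4+\frac{t^5}5$, it follows that
$$\tfrac12-\tfrac{11}6t+\tfrac{19}{12}t^2+\tfrac15t^3\le0 .$$
But this polynomial decreases on $[0,\frac12]$ and equals $\frac1{240}$ at $t=\frac12$.

\smallskip
In the remaining cases we take $\lambda=w/2$ and put $m=(3t-1)/2$. Then \eqref{main} reads
\begin{equation}\label{main2}
\Lambda(t)\le\frac{t\,(m-\eps)_+}{\mu_1^2}+\frac{w(t+dw)}4 .
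\end{equation}

{\em Case 2: $\frac12<t\le\frac23$.} Here $\frac14<m\le\frac12$, so $m-\eps(1-2m)>0$. Moreover
$$(1-\eps)^2\big(m-\eps(1-2m)\big)-(m-\eps)=\eps^2\big(m+(1-2m)(2-\eps)\big)\ge0 .$$
Hence $(m-\eps)_+/\mu_1^2\le m-\frac d4(2-3t)$. Now \eqref{main2} yields
$$g(t):=\Lambda(t)-\tfrac14(5t^2-t)\le\tfrac d4(2t-1)^2\le\tfrac9{100}(2t-1)^2 .$$
However, $g(\frac12)=\log2-\frac{11}{16}>0$, $g'(\frac12)=0$, and $g''=w^{-2}-\frac52\ge\frac32$. So $g(t)>\frac3{16}(2t-1)^2$, a contradiction.

\smallskip
{\em Case 3: $t>\frac23$, that is, $w<\frac13$.} Since $t+dw\le1$, \eqref{main2} gives
$$-\log w-1+\tfrac34w\le(1-w)\Big(\frac1{\mu_1}-\frac{3w}{2\mu_1^2}\Big)_+ .$$
The last bracket is at most $1/(6w)$. On $[\frac15,\frac13]$ the function
$$-\log w-1+\tfrac34w-\frac{1-w}{6w}$$
is concave, and its values at the endpoints are $\log5-\frac{91}{60}>0$ and $\log3-\frac{13}{12}>0$. Hence $w<\frac15$. Then $1/\mu_1<\frac53<1/(3w)$, so the bracket is at most $\frac53-\frac{25}6w$. The function
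$$-\log w-1+\tfrac34w-(1-w)\big(\tfrac53-\tfrac{25}6w\big)$$
has derivative $\frac{79}{12}-\frac1w-\frac{25}3w<0$ on $(0,\frac15]$, and it equals $\log5-\frac{91}{60}>0$ at $w=\frac15$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{act}
Let $q=5/2$. The bridge equation has no nonconstant $T$-periodic solution with $T<3\ell$, $H=0$ and $\int_0^TL\,dx=0$.
\end{proposition}
\begin{proof}
Let $u$ be such a solution, and put $v(\theta)=u(T\theta/2\pi)$ and $s=(2\pi/T)^2$. By the definition of $\ell$ we have $s>q/9=5/18$. The equation says that $\av{e^v}=1$ and
$$c_j=\mu_jv_j,\qquad \mu_j=j^2s\,(q-j^2s)\qquad(j\ge1).$$
In particular $\av{F(u)}=K$, and $\mu_j<0$ for $j\ge3$. So $\av L=0$ gives
\begin{equation}\label{zero}
K=\sum_{j\ge1}\mu_j|v_j|^2\le\mu_1|v_1|^2+\mu_2|v_2|^2 .
\end{equation}

If $s\le\frac12$, then $\frac{50}{81}<\mu_1\le1\le\mu_2\le\frac{25}{16}$ and $5-4\mu_1-\mu_2=20(s-\frac12)^2$. Thus \eqref{zero} contradicts Lemma \ref{key}(A).

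Let $s>\frac12$. From $\av L=\av H=0$ we get $2\av{(u'')^2}=q\av{(u')^2}$, that is,
$$(q-2s)|v_1|^2=\sum_{j\ge2}j^2(2j^2s-q)|v_j|^2 .$$
The coefficients on the right are positive. Hence $v_1\neq0$, $s\le\frac54$ and $6|v_2|^2\le\frac32|v_1|^2$. For such $s$ we have $\mu_2\le1\le\mu_1$. Thus \eqref{zero} contradicts Lemma \ref{key}(B).
\end{proof}

\section{Proof of Theorem \ref{th1}: existence}
Throughout this section we consider the bridge with $q=5/2$. We need an a priori bound and a topological lemma.

\begin{lemma}\label{bd}
The set of points $z$ with $G^nz\in\Sigma$ for all $n\in\mathbb Z$ is bounded.
\end{lemma}
\begin{proof}
Let $z=(a,b)$ be such a point and $u=u_z$. At the successive zeros of $\eta$, the signs of $p$ repeat the pattern $+,-,-$. By \eqref{ell}, $p$ takes both signs on every interval of length $3\ell$. Since $p'=1-e^u\le1$, it follows that $|p|\le3\ell$ on $\R$. This bounds $b$, and it gives $\int_0^\ell e^u\,dx\le7\ell$.

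Solving $u'''+qu'=p$ with $u'(0)=0$ and $u''(0)=-\sigma(a)$, we find
$$|u(x)-a|\le C(1+|\sigma(a)|)\,x^2\qquad(0\le x\le\ell).$$
If $a$ is very negative, then $|\sigma(a)|\le\sqrt{2|a|}$, so $u<0$ on $[0,\ell]$. Then $p$ increases there, contrary to $p(0)>0>p(\tau)$. If $a$ is large and positive, then $\sigma(a)\le\sqrt2e^{a/2}$, so $u\ge a-C$ on $[0,e^{-a/4}]$. This gives $e^{3a/4-C}\le7\ell$, which bounds $a$.
\end{proof}

\begin{lemma}\label{cut}
Suppose that $\Gamma$ is bounded and that $\Omega=\bigcap_{t>0}\overline{\gamma([t,\infty))}$ does not meet $\Gamma\cup\{0\}$. Then there are $t_n\to\infty$ such that
$$|\gamma(2t_n)-\gamma(t_n)|\to0,\qquad \int_{\gamma([t_n,2t_n])}b\,da\to0 .$$
\end{lemma}
\begin{proof}
The set $\overline\Gamma=\{0\}\cup\Gamma\cup\Omega$ is compact, connected and invariant under $G$. Near each point of $\Gamma\cup\{0\}$ it is just an arc of $\gamma$. So $\Gamma$ has a left and a right side, and these are joined around the free end $0$. Let $\mathcal D$ be the component of $S^2\setminus\overline\Gamma$ that contains both sides. It is simply connected and $G(\mathcal D)=\mathcal D$. Since $G$ preserves orientation, it preserves the left side.

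Let $\Phi:\D\to\mathcal D$ be a Riemann map. By Carath\'eodory's theory \cite[Chapter 2]{Po}, the two sides of $\Gamma$ correspond to disjoint open arcs of $\partial\D$. On each of them $\Phi$ extends continuously and injectively. Let $I$ be the arc for the left side, and let $e$ be its endpoint corresponding to $t\to\infty$. For small $r$ put
$$U_r=\Phi(\D\cap\{|\omega-e|<r\}),\qquad E_r=\Phi(\D\cap\{|\omega-e|=r\}).$$
The sets $U_r$ are bounded and decrease to the empty set as $r\to0$. So their areas tend to $0$. By the Cauchy--Schwarz inequality,
$$\int_0^{r_0}\frac{\operatorname{length}(E_r)^2}{\pi r}\,dr\le\operatorname{area}(U_{r_0}).$$
Hence there are $r_n\to0$ with $\operatorname{length}(E_{r_n})\to0$.

Fix a large $n$, and write $E=E_{r_n}$, $U=U_{r_n}$ and $U'=\mathcal D\setminus(U\cup E)$. The crosscut $E$ starts on the left side of $\Gamma$ at a point $\gamma(t_n)$, and $t_n\to\infty$. The left side of $\gamma(t)$ borders $U$ for $t>t_n$ and $U'$ for $t<t_n$. The crosscut $G(E)$ starts on the left side at $\gamma(2t_n)$, and so it starts inside $U$.

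We claim that $G(E)$ meets $E$. If not, then $G(E)\subset U$. The connected set $U'\cup E$ then lies in one of the two components $G(U)$, $G(U')$ of $\mathcal D\setminus G(E)$. It lies in $G(U')$, because both $U'$ and $G(U')$ border the left side for $t<t_n$. Thus $G(U)\subset U$. But $U\setminus G(U)$ contains an open set along the left side for $t_n<t<2t_n$. This contradicts the preservation of area.

Now follow $\Gamma$ from $\gamma(t_n)$ to $\gamma(2t_n)$, then $G(E)$ up to its first point on $E$, and then $E$ back to $\gamma(t_n)$. This is a rectifiable Jordan curve $J$. It is the image of a Jordan curve in $(\D\cup I)\cap\{|\omega-e|\le r_n\}$, so its inside is contained in $U$. Green's formula gives
$$\Big|\oint_Jb\,da\Big|\le\operatorname{area}(U)\to0 .$$
The last two pieces of $J$ stay in a bounded set and have length $O(\operatorname{length}E)\to0$. Both assertions follow.
\end{proof}

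\subsection{An even solution}
Let $\mathcal W=\Gamma\cup P(\Gamma)\cup P^2(\Gamma)$. We claim that $\mathcal W$ meets the axis $\{b=0\}$.

Suppose not. As $\Gamma$ is connected and $\Gamma_0\subset\Sigma$, we then have $\Gamma\subset\Sigma$. By Lemma \ref{bd}, $\Gamma$ is bounded. Let $z\in\Gamma$ be close to $0$. By Lemma \ref{loc}(ii), its backward orbit stays in $W_\delta$. This orbit eventually lies on $\Gamma_0$, so Lemma \ref{loc}(i) shows that $z\in\Gamma_0$. Hence $0\notin\Omega$. The set $\Omega$ is closed and invariant, and backward orbits on $\Gamma$ tend to $0$. So $\Omega$ does not meet $\Gamma$ either, and Lemma \ref{cut} applies.

Let $S=A+A\circ P+A\circ P^2$. By \eqref{exact}, $dS=b\,da-G^*(b\,da)$, and $S(0)=0$. Integrating along $\gamma$ gives
$$S(\gamma(t))=-\int_{\gamma([t,2t])}b\,da .$$
So a limit point $z$ of $\gamma(t_n)$ satisfies
$$z\in\Omega,\qquad z\ne0,\qquad G(z)=z,\qquad S(z)=0 .$$
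Then $u_z$ is a nonconstant periodic solution with zero energy and zero action. Its period $T(z)$ is less than $3\ell$, by \eqref{ell}. This contradicts Proposition \ref{act} and proves the claim.

For every $z\in\mathcal W$, Lemmas \ref{nf} and \ref{loc} show that $u_z$ and its first three derivatives are $O(1/|x|)$ as $x\to-\infty$. If $z\in\mathcal W\cap\{b=0\}$, then $u_z$ is even. Hence it solves \eqref{br}.

\subsection{Infinitely many solutions}
Different points of $\mathcal W\cap\{b=0\}$ give different even solutions. These are not translates of each other, since a function with two centers of symmetry is periodic. So we may assume that $\mathcal W\cap\{b=0\}$ is finite.

Fix a point $z^*$ of this set, and a compact subarc $B$ of $\mathcal W$ around $z^*$. Backward orbits in $\mathcal W$ tend to $0\notin B$. So there is $k_0$ such that $P^k(B)$ misses $\{b=0\}$ for all $k\ge k_0$. For these $k$ and all $z\in B$, reversibility gives
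$$\operatorname{sgn}b(P^{-k}Rz)=-\operatorname{sgn}b(P^kz)=-\operatorname{sgn}b(P^kz^*)=\operatorname{sgn}b(P^{-k}z^*).$$
Choose $k\ge k_0+2$ such that $P^{-k}z^*$ lies on $\Gamma_0$ and in the interior of $W_\delta$. For $z\in B$ near $z^*$, the point $P^{-k}Rz$ lies in $W_\delta$. By the identity above, all its backward $G$-iterates lie in $\Sigma$. By Lemma \ref{loc}(ii), $u_z(x)=u_{Rz}(-x)$ and its first three derivatives are $O(1/x)$ as $x\to+\infty$.

Thus $u_z$ solves \eqref{br} for uncountably many $z$. A nonconstant analytic function has only countably many critical points, so only countably many of these $u_z$ are translates of a given one. This proves the multiplicity statement.

\section{Range of $\beta$ and Decay Estimates}
In this section we complete the proof of Theorem \ref{th1}.

\subsection{Range of $\beta$}
The next two lemmas hold for both equations.

\begin{lemma}\label{non}
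If $q>2$ and $q\ne5/2$, then \eqref{eq} has no nonconstant solution in $H^2(0,\infty)$.
\end{lemma}
\begin{proof}
Let $\lambda=-e^{i\pi\nu/\kappa}$ be the multiplier in \eqref{lin}. Since $0<\nu/\kappa<1$, the equation $\lambda^3=1$ holds only if $\nu/\kappa=1/3$, that is, $q=5/2$. So none of $\lambda^2$, $\lambda\bar\lambda$, $\bar\lambda^2$ equals $\lambda$. A quadratic change of coordinate therefore brings $P$ to the form $\zeta\mapsto\lambda\zeta+O(|\zeta|^3)$.

The orbit given by Lemma \ref{orb} then satisfies $|\zeta_{n+1}|\ge|\zeta_n|(1-C|\zeta_n|^2)$ for large $n$. Since $\sum|\zeta_n|^2<\infty$ and $\zeta_n\neq0$, it cannot tend to $0$. This is a contradiction.
\end{proof}

Near $q=2$ we use Moser's small twist theorem \cite[\S\S32--34]{SM}. It concerns maps
$$(\theta,I)\mapsto(\theta+\eps\omega(I)+\eps f_1,\ I+\eps f_2),\qquad0<\eps\le1,$$
of an annulus, where $\omega,f_1,f_2$ are real analytic on a fixed complex neighborhood and $\omega'\neq0$. Suppose that every closed graph over $\theta$ meets its image, and that $\sup(|f_1|+|f_2|)$ is below a constant independent of $\eps$. Then the map has an invariant closed graph over $\theta$.

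\begin{lemma}\label{kam}
For small $\eps>0$ and $|q-2|\le\eps^3$, there is a closed disc $\Delta$ of diameter $O(\eps)$, with $0$ in its interior, such that $P^2(\Delta)=\Delta$.
\end{lemma}
\begin{proof}
We use new coordinates, defined by $\xi(0)=\eps X$ and $\xi'(0)=\eps^2Y$. In terms of $\sigma=\sigma(u)$,
$$V=g_1\sigma+g_2\sigma^2+O(\sigma^3),\qquad g_1=\tfrac12h_1,\quad g_2=\tfrac12h_2-\tfrac14h_1^2 .$$
Up to the orders below, we may put $q=2$ in \eqref{sys}. Expand
$$\xi=\eps X+\eps^2\xi_1+\cdots,\quad \eta=\sin x+\eps\eta_1+\cdots,\quad \sigma=\eps\sigma_1+\eps^2\sigma_2+\cdots .$$
From \eqref{osc} and $\sigma=\xi'\eta-\xi\eta'$ we get $\sigma_1=-X\cos x$ and
\begin{gather*}
\xi_1=g_1X^2(\cos x-1)+Yx,\qquad \eta_1=\tfrac16g_1X(2\sin x-\sin2x),\\
\sigma_2=\xi_1'\sin x-\xi_1\cos x-X\eta_1' .
\end{gather*}
So the second zero of $\eta$ is $2\pi+O(\eps^2)$, and $\eta'=1+O(\eps^2)$ there. The mean of $\sigma_2$ over $[0,2\pi]$ is $-g_1X^2$. The increment of $\xi'$ over this interval vanishes at order $\eps^2$, and at order $\eps^3$ it is
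$$\int_0^{2\pi}\big(g_1\sigma_2X+g_1\sigma_1\xi_1+g_2\sigma_1^2X\big)dx=\pi(g_2-3g_1^2)X^3=\frac\pi2\,cX^3 .$$
Here $c=h_2-2h_1^2$. It equals $-5/36$ for the bridge and $-2$ for \eqref{sh}, so $c<0$. Uniformly on bounded complex sets,
$$P^2(X,Y)=\big(X+2\pi\eps Y,\ Y+\tfrac\pi2\eps cX^3\big)+O(\eps^2).$$

Up to $O(\eps^2)$, this is the flow for time $2\pi\eps$ of the Hamiltonian $\frac12Y^2+\frac1{16}|c|X^4$. Its frequency is proportional to the fourth root of its value. In action-angle variables on a fixed annulus, $P^2$ therefore has the form in Moser's theorem, with $f_1,f_2=O(\eps)$. The intersection property holds because $P^2$ preserves area and fixes $0$. We take for $\Delta$ the disc bounded by the invariant curve.
\end{proof}

Let $q=2$. An orbit of $P^2$ that tends to $0$ enters each of these discs, and so it lies in each of them. Hence it is the zero orbit. By Lemma \ref{orb}, no nonconstant solution tends to $0$ at $+\infty$. Together with Lemma \ref{non}, this shows that \eqref{br} has no solution if $\beta^2\ge2$ and $\beta^2\ne5/2$.

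\subsection{Decay estimates}
Let $u$ be one of the solutions found in Section 4. Then $u(x)$ and $u(-x)$ are both translates of solutions $u_{Z_0}$ to which Lemma \ref{loc}(ii) applies. So it suffices to consider $u_{Z_0}$ as $x\to-\infty$.

Let $x_n\to-\infty$ be the zeros of $\eta$ corresponding to $Z_n=G^{-n}Z_0$. By Lemma \ref{nf}, $x_n-x_{n+1}=2\sqrt2\,\pi+O(n^{-2})$. Hence, for some $x_*$,
$$x_n=x_*-2\sqrt2\,\pi n+O(1/n).$$
Also $\zeta_n=-9i/(2\pi n)+O(n^{-2}\log n)$. For $x_n\le x\le x_{n-1}$, formula \eqref{prof} now gives
$$u(x)=\frac3{2\pi n}(2\sin\theta-\sin2\theta)+O(n^{-2}\log n),\qquad\theta=\frac{x-x_*}{\sqrt2}.$$
Since $|x|=2\sqrt2\,\pi n+O(1)$, this is \eqref{tail}. Theorem \ref{th1} is proved. \qed

\section{Proof of Theorem \ref{th2}}
Recall that $u(x)=\phi(2^{-1/4}x)-1$ solves \eqref{eq} with $q=\beta^2/\sqrt2$.

(i) Fix $\eps$ so small that Lemma \ref{kam} applies, and that $|u_z|\le\frac12$ up to the second positive zero of $\eta$, for all $z\in\Delta$ and $|q-2|\le\eps^3$. Put $\delta_0=\sqrt2\,\eps^3$.

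Let $|\beta^2-\sqrt8|<\delta_0$, and let $\phi$ be a nonconstant solution with $\phi(+\infty)=1$. By Lemma \ref{orb}, $z_n\in\Delta$ for all large $n$. The disc $\Delta$ is invariant under $P^{-2}$, and each step of $P^{-2}$ takes a time close to $2\pi$. Hence $|u|\le\frac12$ on all of $\R$. So $\phi\ge\frac12$ everywhere, and $\phi$ cannot tend to $-1$ at $-\infty$.

(ii) By the symmetry $\phi\mapsto-\phi$, we may assume $\phi-1\in H^2(0,\infty)$. The hypothesis on $\beta$ says that $q\ge2$ and $q\ne5/2$. For $q>2$ we apply Lemma \ref{non}, and for $q=2$ the argument following Lemma \ref{kam}. \qed

\end{document}
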